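\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{mathpazo}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\F}{\mathbb F}
\newcommand{\spn}[1]{\langle #1\rangle}

\title[The cube with a diagonal]{On the Tur\'an Number of the Cube with a Diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q_8^+$ be the three-dimensional cube together with one long diagonal. Erd\H os and Simonovits proved in 1970 that $\ex(n,Q_8^+)=O(n^{8/5})$, while the exponent in the lower bound has remained $3/2$. We prove that $\ex(n,Q_8^+)=\Omega(n^{35/23})$. More generally, for every $k\geq 2$ we construct bipartite graphs with $\Omega(n^{3/2+1/(16k-2)})$ edges in which the link of every edge has girth greater than $2k$. The excess over $3/2$ is best possible up to an absolute constant factor.

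We also consider the generalized cubes $E^+_{3,t}$, of which $Q_8^+$ is the case $t=2$. Liu and Yang showed that $\ex(n,E^+_{3,t})=\Theta(n^{8/5})$ for all sufficiently large $t$, and asked for the least such $t$. We show by an explicit construction that it is at most $7$.
\end{abstract}

\maketitle

\section{Introduction}
For a graph $H$, the \emph{Tur\'an number} $\ex(n,H)$ is the largest size of an $n$-vertex graph that has no subgraph isomorphic to $H$. Its order of magnitude is unknown for most bipartite graphs. One of the oldest open cases, which goes back to Tur\'an, is the graph $Q_8$ of the three-dimensional cube. Let $Q_8^+$ be obtained from $Q_8$ by joining two antipodal vertices. The cube theorem of Erd\H os and Simonovits~\cite{ES} states that
\begin{equation}\label{cube_theorem}
\ex(n,Q_8)\leq \ex(n,Q_8^+)=O(n^{8/5}).
\end{equation}
We refer to the survey~\cite{FS} for the history of the problem.

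There are two standard ways to bound $\ex(n,Q_8^+)$ from below, and they stop at the same exponent. Since $Q_8^+$ contains $C_4$, projective planes give $\Omega(n^{3/2})$. The probabilistic deletion method gives $\Omega(n^{2-(v-2)/(e-1)})$ for a graph with $v$ vertices and $e$ edges, and for $v=8$ and $e=13$ this is again $\Omega(n^{3/2})$. The analysis of the $H$-free process by Bohman and Keevash~\cite{BK} gains a factor of $(\log n)^{1/12}$. To our knowledge, no polynomial improvement was known.

The cube belongs to a family studied recently by Liu and Yang~\cite{LY}. For a bipartite graph $H$ with a fixed bipartition $A\cup B$, let $H^+$ be the graph obtained by adding two adjacent vertices $x$ and $y$, together with all edges from $x$ to $A$ and from $y$ to $B$. Let $\theta_{k,t}$ be the union of $t$ internally disjoint paths of length $k$ with common endpoints, and put $E^+_{k,t}=\theta_{k,t}^+$. Thus
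\[
E^+_{k,2}=C_{2k}^+,\qquad E^+_{2,2}=K_{3,3},\qquad E^+_{3,2}=Q_8^+ .
\]
Liu and Yang~\cite[Proposition~3.1]{LY} proved that
\begin{equation}\label{upper}
\ex(n,E^+_{k,t})=O\bigl(n^{\frac{3k-1}{2k-1}}\bigr)=O\bigl(n^{\frac32+\frac1{4k-2}}\bigr)
\qquad\text{for all }k,t\geq2 .
\end{equation}
They also showed, by the random algebraic method of Bukh and Conlon~\cite{BC}, that \eqref{upper} is sharp when $t$ is sufficiently large in terms of $k$. That method needs $t$ to be large and says nothing about $t=2$. For $k=t=2$ the bound is sharp by Brown's construction~\cite{Brown}. For $k\geq 3$ and $t=2$, both projective planes and the deletion method give the exponent $3/2$.

Our main result goes beyond this exponent for every $k$. The \emph{link} of an edge $xy$ in a bipartite graph $G$ is the subgraph induced by $(N(x)\cup N(y))\setminus\{x,y\}$. Observe that $G$ contains $E^+_{k,t}$ if and only if some link contains $\theta_{k,t}$.

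\begin{theorem}\label{main}
For every $k\geq2$ there are $n$-vertex bipartite graphs with $\Omega\bigl(n^{\frac32+\frac1{16k-2}}\bigr)$ edges in which no link contains a cycle of length at most $2k$. Consequently,
\[
\ex(n,E^+_{k,2})=\Omega\bigl(n^{\frac32+\frac1{16k-2}}\bigr),
\]
and in particular
\[
\ex(n,Q_8^+)=\Omega\bigl(n^{35/23}\bigr).
\]
\end{theorem}

By \eqref{upper}, the term $1/(16k-2)$ cannot be replaced by anything larger than $1/(4k-2)$. So the excess over $3/2$ has order exactly $1/k$. Ferber, McKinley and Samotij~\cite{FMS} conjectured that the exponent given by the deletion method can be improved for every graph that contains a cycle. Theorem~\ref{main} confirms this for the graphs $E^+_{k,2}$. It also determines which graphs of the form $H^+$ have Tur\'an exponent $3/2$.

\begin{coro}\label{dichotomy}
Let $H$ be a bipartite graph with at least one edge. If $H$ is a forest, then $\ex(n,H^+)=\Theta(n^{3/2})$. Otherwise $\ex(n,H^+)=\Omega(n^{3/2+\varepsilon})$ for some $\varepsilon=\varepsilon(H)>0$.
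\end{coro}

The first assertion is classical (see~\cite{ES,FS}), and the second is new. If $H$ has a cycle, then $H^+$ has a subgraph of minimum degree at least three. This alone does not force an exponent above $3/2$, since Janzer~\cite{Janzer} found $3$-regular bipartite graphs with Tur\'an number $O(n^{4/3+\varepsilon})$ for every $\varepsilon>0$.

Liu and Yang asked for the least $t$ such that $\ex(n,E^+_{3,t})=\Theta(n^{8/5})$. Their proof does not give a numerical bound. Our second result shows that the answer is at most $7$.

\begin{theorem}\label{seven}
For every $t\geq7$,
\[
\ex(n,E^+_{3,t})=\Theta(n^{8/5}).
\]
Moreover, $\ex(n,E^+_{3,t})=\Omega(n^{11/7})$ for every $t\geq3$.
\end{theorem}

We remark that our results do not determine the exponent of $Q_8^+$, and that they do not improve the lower bound for the cube without its diagonal.

In Section~2 we prove Theorem~\ref{main} and Corollary~\ref{dichotomy}. The host graph is defined by a random biadditive map in characteristic two. All its links are isomorphic, so only one link has to be examined. The map is chosen so that the group $\F_q^*$ acts freely on this link. Short cycles then occur in large orbits, and a first moment argument over orbits succeeds even when the expected number of short cycles is polynomially large. The main difficulty is that the edges of the link are far from independent, because they satisfy many linear relations over $\F_2$. We show that every short cycle forces one of three configurations, each of which can be counted directly.

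Several ingredients come from earlier work. Graphs defined by equations such as \eqref{adjacency} below are studied by Lazebnik and Woldar~\cite{LW}, and F\"uredi~\cite{Furedi} obtained denser graphs from a projective plane by passing to a quotient. Conlon, Pohoata and Zakharov~\cite{CPZ} improved the deletion bound in the Erd\H os box problem by using random multilinear maps, for which forbidden copies appear in clusters. The parabola in Lemma~\ref{parabola} is a standard example of a scattered subspace in the sense of Blokhuis and Lavrauw~\cite{BL}.

Theorem~\ref{seven} is proved in Section~3. It uses the same parabola, together with a degree argument in the spirit of Bose and Chowla~\cite{BoseChowla}.

\section{Proof of Theorem~\ref{main}}
Throughout, $q$ is a power of $2$. The integer $k\geq 2$ is fixed, and implicit constants may depend on $k$ but not on $q$. Unless another field is named, the words \emph{subspace}, \emph{span}, \emph{basis} and \emph{independent} refer to $\F_2$. We write $\spn{S}$ for the span of $S$.

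\subsection{Preliminary Lemmas}
Let $V$ and $Y$ be finite vector spaces over $\F_2$, and let $\beta\colon V\times V\to Y$ be additive in each variable. Let $G_\beta$ be the bipartite graph whose sides are two copies of $V\times Y$, in which $(x,y)$ on the left is adjacent to $(a,b)$ on the right if and only if
\begin{equation}\label{adjacency}
y+b=\beta(x,a).
\end{equation}
Let $\Lambda_\beta$ be the bipartite graph whose sides are two copies of $V\setminus\{0\}$, in which $s$ on the left is adjacent to $u$ on the right if and only if $\beta(s,u)=0$.

\begin{lemma}\label{links}
The graph $G_\beta$ is $|V|$-regular and has $2|V||Y|$ vertices. The link of every edge of $G_\beta$ is isomorphic to $\Lambda_\beta$.
\end{lemma}

\begin{proof}
The first statement is clear. Suppose that $(x,y)$ is adjacent to $(a,b)$. The other neighbors of $(a,b)$ are the vertices $(x+s,\,y+\beta(s,a))$ with $s\neq0$. The other neighbors of $(x,y)$ are the vertices $(a+u,\,b+\beta(x,u))$ with $u\neq0$. Two such vertices are adjacent exactly when
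\[
\beta(x,a)+\beta(s,a)+\beta(x,u)=\beta(x+s,a+u),
\]
that is, when $\beta(s,u)=0$.
\end{proof}

For the rest of this section let $L=\F_{q^2}$. Fix $\omega\in L\setminus\F_q$ and put
\[
K=\{z^2+\omega z:\ z\in\F_q\}.
\]
Since the characteristic is two, $K$ is a subspace of $L$ with $q$ elements. For $X_0,X_1\in\F_q$, we have $X_0+\omega X_1\in K$ if and only if $X_0=X_1^2$.

\begin{lemma}\label{parabola}
The following statements hold.
\begin{enumerate}[(a)]
\item Every affine $\F_q$-line in $L$ contains at most two points of $K$.
\item If $c\in\F_q\setminus\{0,1\}$, then $K\cap cK=\{0\}$.
\item If $c\in L\setminus\{0,1\}$, then $|K\cap cK|\leq4$.
\end{enumerate}
\end{lemma}

\begin{proof}
A line has an equation $a_0X_0+a_1X_1=a_2$ with $(a_0,a_1)\neq(0,0)$, and $a_0z^2+a_1z=a_2$ has at most two solutions. This proves (a).

Write $c=a_0+a_1\omega$ and $c\omega=b_0+b_1\omega$ with coefficients in $\F_q$. Then $c(z^2+\omega z)\in K$ if and only if
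\[
a_0z^2+b_0z=(a_1z^2+b_1z)^2 .
\]
If $a_1\neq0$, this equation has degree four in $z$. If $a_1=0$, then $b_0=0$ and $b_1=a_0=c$, so the equation reads $(c+c^2)z^2=0$. This proves (b) and (c).
\end{proof}

\subsection{Graphs of Rank-One Tensors}
Let $T=L\otimes_{\F_q}L$. It has dimension four over $\F_q$ and can be identified with the space of $2\times2$ matrices. Its \emph{rank-one} elements are the tensors $s\otimes u$ with $s,u\neq0$. Let $\mu\colon T\to L$ be the $\F_q$-linear map given by $\mu(s\otimes u)=su$, and let
\[
U=\mu^{-1}(K).
\]
This is a subspace of index $q$ in $T$. For a subspace $W\subseteq U$, define
\[
\beta_W\colon L\times L\to T/W,\qquad \beta_W(s,u)=s\otimes u+W .
\]
We write $G_W$ and $\Lambda_W$ for the two graphs associated with $\beta_W$. Thus $s$ and $u$ are adjacent in $\Lambda_W$ if and only if $s\otimes u\in W$. Our aim is to find a large $W$ for which $\Lambda_W$ has no short cycles.

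An element $\lambda\in\F_q^*$ acts on $\Lambda_W$ by $s\mapsto\lambda s$ on the left and $u\mapsto\lambda^{-1}u$ on the right. We now describe the quotient. Take two copies of the projective line $L^*/\F_q^*$, and call their points the \emph{left} and \emph{right vertices}. There are $q+1$ of each. The \emph{ends} of a rank-one tensor $s\otimes u$ are the left vertex $[s]$ and the right vertex $[u]$. For a subspace $M\subseteq U$, let $\Gamma(M)$ be the bipartite graph on these vertices whose edges are the rank-one elements of $M$. In particular, edges are tensors and can be added.

The graph $\Gamma(M)$ is simple. Indeed, two edges with the same ends have the form $m$ and $cm$ with $c\in\F_q^*$. Both $\mu(m)$ and $c\mu(m)$ are nonzero elements of $K$, so $c=1$ by Lemma~\ref{parabola}(b).

For a left vertex $v=[s]$ let $C_v=U\cap(s\otimes L)$, and for a right vertex $v=[u]$ let $C_v=U\cap(L\otimes u)$. Each $C_v$ is a subspace with $q$ elements. The edges of $\Gamma(M)$ at $v$ are exactly the nonzero elements of $C_v\cap M$.

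\begin{lemma}\label{coset}
Let $v$ be a vertex and let $m\in U\setminus C_v$. Then the coset $m+C_v$ contains at most two rank-one tensors.
\end{lemma}

\begin{proof}
By symmetry we may assume that $v=[s]$ is a left vertex. Extend $s$ to an $\F_q$-basis $s,s'$ of $L$, and write $m=s\otimes a+s'\otimes b$. Since $m\in U\setminus C_v$, we have $b\neq0$. The elements of $C_v$ are the tensors $s\otimes u$ with $su\in K$. The tensor
\[
m+s\otimes u=s\otimes(a+u)+s'\otimes b
\]
has rank one only if $a+u\in\F_qb$, that is, only if $su$ lies on the affine line $sa+\F_q\,sb$. The result follows from Lemma~\ref{parabola}(a).
\end{proof}

Let $Z$ be a cycle in $\Gamma(U)$. Start at one of its left vertices $[s_0]$, and list its edges in order as $e_1,\dots,e_{2\ell}$. There are unique elements $u_0,s_1,u_1,\dots,u_{\ell-1},s_\ell$ of $L^*$ such that
\begin{equation}\label{lift}
e_{2i+1}=s_i\otimes u_i,\qquad e_{2i+2}=s_{i+1}\otimes u_i\qquad(0\leq i<\ell).
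\end{equation}
We have $s_\ell=\lambda s_0$ for some $\lambda\in\F_q^*$, which does not depend on the representative $s_0$. We call $\lambda$ the \emph{multiplier} of this traversal of $Z$. The cycle $Z$ is \emph{periodic} if the multiplier of some traversal has multiplicative order at most $k$.

Finally, we call an ordered basis $m_1,\dots,m_\rho$ of a subspace of $U$ \emph{connected} if the following holds. Every $m_i$ has rank one, and for $i\geq2$ the edge $m_i$ has an end in $H_{i-1}$, where $H_j$ denotes the component of $\Gamma(\spn{m_1,\dots,m_j})$ that contains $m_1$. An index $i\geq2$ is \emph{exceptional} if $H_i$ contains a cycle that is not contained in $H_{i-1}$.

\subsection{Key Structural Proposition}
Let $M\subseteq U$ be a subspace of dimension $\rho\leq2k$. We say that $M$ is \emph{bad} if it is of one of the following three types.

\begin{enumerate}[(A)]
\item We have $\rho\geq3$, and there are a path $v_1\cdots v_\rho$ in $\Gamma(U)$ with edges $e_i=v_iv_{i+1}$ and elements
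\[
c\in C_{v_1}\setminus C_{v_\rho},\qquad c'\in C_{v_\rho},
\]
such that $e_1,\dots,e_{\rho-1},c'$ is a basis of $M$ and $c+c'\in\spn{e_2,\dots,e_{\rho-1}}$.
\item The edges of some periodic cycle form a basis of $M$.
\item $M$ has a connected basis with at least two exceptional indices.
\end{enumerate}

\begin{prop}\label{key}
Let $W\subseteq U$ be a subspace that contains no bad subspace. Then $\Lambda_W$ has no cycle of length at most $2k$.
\end{prop}

We need three lemmas. In all of them, $M\subseteq U$ is a subspace of dimension at most $2k$ that contains no bad subspace. This hypothesis is inherited by the subspaces of $M$.

\begin{lemma}\label{paths}
Let $v_1\cdots v_p$ be an induced path in $\Gamma(M)$, where $p\geq2$. Let $e_i=v_iv_{i+1}$ be its edges, and let $S$ be their span.
\begin{enumerate}[(i)]
\item The edges $e_1,\dots,e_{p-1}$ are independent.
\item If $c\in C_{v_1}\cap M$ and $c'\in C_{v_p}\cap M$ satisfy $c+c'\in S$, then $c\in\{0,e_1\}$ and $c'\in\{0,e_{p-1}\}$.
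\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $p$. Let $p=2$. Then (i) is trivial. In (ii), both $c$ and $c'$ lie in $C_{v_1}\cap C_{v_2}$, which equals $\{0,e_1\}$ because $\Gamma(U)$ is simple.

Let $p\geq3$ and put $S'=\spn{e_2,\dots,e_{p-1}}$. Suppose that $d\in C_{v_p}$ and $\epsilon\in\F_2$ satisfy $\epsilon e_1+d\in S'$. Since $\epsilon e_1\in C_{v_2}$, statement (ii) for the path $v_2\cdots v_p$ gives $\epsilon e_1\in\{0,e_2\}$ and $d\in\{0,e_{p-1}\}$. In particular $\epsilon=0$. Taking $d=0$ shows that $e_1\notin S'$, which proves (i). We also obtain the first of the equalities
\begin{equation}\label{ends}
C_{v_p}\cap S=\{0,e_{p-1}\},\qquad C_{v_1}\cap S=\{0,e_1\},
\end{equation}
and the second follows by reversing the path.

Now let $c$ and $c'$ be as in (ii). If one of them lies in $S$, then so does the other, and we are done by \eqref{ends}. Suppose that neither lies in $S$. After adding $e_1$ to $c$ if necessary, we have $c+c'\in S'$, and $c$ is still a nonzero element of $C_{v_1}\cap M$. The vertices $v_1$ and $v_p$ are not adjacent in $\Gamma(M)$, so $c\notin C_{v_p}$. Hence $\spn{e_1,\dots,e_{p-1},c'}$ is a bad subspace of type (A), a contradiction.
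\end{proof}

\begin{lemma}\label{cycles}
Let $Z$ be an induced cycle in $\Gamma(M)$. Then the edges of $Z$ are independent. If $v$ is a vertex of $Z$, and $e$ and $f$ are the two edges of $Z$ at $v$, then
\[
C_v\cap\spn{E(Z)}=\{0,e,f,e+f\}.
\]
\end{lemma}

\begin{proof}
Write $Z=v_0v_1\cdots v_pv_0$ with $v=v_1$. Put $f=v_0v_1$, $f'=v_0v_p$ and $e_i=v_iv_{i+1}$, so that $e=e_1$. The path $v_1\cdots v_p$ is induced. Let $S$ be the span of its edges. Suppose that $c\in C_v$ satisfies
\[
c\in\epsilon f+\epsilon'f'+S,\qquad \epsilon,\epsilon'\in\F_2 .
\]
Lemma~\ref{paths}(ii), applied to $c+\epsilon f$ and $\epsilon'f'$, gives $c+\epsilon f\in\{0,e\}$ and $\epsilon'=0$. This proves the second assertion. When $c=0$ it also gives $\epsilon=0$. So no linear relation among the edges of $Z$ involves $f$ or $f'$, and the first assertion follows from Lemma~\ref{paths}(i).
\end{proof}

\begin{lemma}\label{unicyclic}
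Every component of $\Gamma(M)$ contains at most one cycle.
\end{lemma}

\begin{proof}
Take a counterexample $M$ of least dimension, and let $H$ be a component of $\Gamma(M)$ with at least two cycles. By minimality, $E(H)$ spans $M$. Let $Z$ be a shortest cycle in $H$. It is induced in $\Gamma(M)$.

\medskip
\noindent\textbf{Case 1.} $\spn{E(Z)}\neq M$.

We build a connected basis of $M$ in two phases. Let $m_1$ be an edge of $Z$. Suppose that $m_1,\dots,m_i$ have been chosen and that $H_i$ does not contain $Z$. Then some edge of $Z$ is not an edge of $H_i$ but has an end in $H_i$, and we take this edge as $m_{i+1}$. It does not lie in $\spn{m_1,\dots,m_i}$, since otherwise it would belong to the component $H_i$. The first phase stops at an index $j$ with $Z\subseteq H_j$ and $\spn{m_1,\dots,m_j}=\spn{E(Z)}$. By the minimality of $M$, the graph $H_j$ has exactly one cycle.

In the second phase we continue in the same way, with $H$ in place of $Z$. It ends with a connected basis $m_1,\dots,m_\rho$ of $M$ for which $H_\rho=H$. Now $H_1$ has no cycle, $H_j$ has one, and $H_\rho$ has at least two. So each phase contains an exceptional index, and $M$ is bad of type (C). This is a contradiction.

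\medskip
\noindent\textbf{Case 2.} $\spn{E(Z)}=M$.

By Lemma~\ref{cycles}, every vertex $v$ of $Z$ has degree exactly three in $\Gamma(M)$, and its third edge is the sum of its two edges on $Z$. Let $v^+$ be the other end of this third edge. Since $Z$ is induced, $v^+\notin V(Z)$.

We first show that the vertices $v^+$ are distinct. Suppose that $v^+=w^+$ with $v\neq w$. Then $H$ has a cycle of length at most $|E(Z)|/2+2$. By the choice of $Z$, it follows that $Z$ has length four. The vertices $v$ and $w$ lie on the same side, so they are opposite on $Z$. By \eqref{lift}, the edges of $Z$ can be written as
\[
s\otimes u,\qquad s'\otimes u,\qquad s'\otimes u',\qquad \lambda s\otimes u',
\]
where $\lambda$ is the multiplier. Therefore
\[
[s]^+=[u+\lambda u'],\quad [s']^+=[u+u'],\quad [u]^+=[s+s'],\quad [u']^+=[\lambda s+s'].
\]
Both $s,s'$ and $u,u'$ are $\F_q$-bases of $L$, so $v^+=w^+$ forces $\lambda=1$. Then $M$ is bad of type (B) by Lemma~\ref{cycles}, which is impossible.

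We next show that every $v^+$ is a leaf of $\Gamma(M)$. Use the notation from the proof of Lemma~\ref{cycles}, with $v=v_1$. By the previous paragraph, $v_1$ is the only neighbor of $v_1^+$ on $Z$, so $v_1^+v_1\cdots v_p$ is an induced path. Its edges are $f+e_1,e_1,\dots,e_{p-1}$, and together with $f'$ they span $M$. Hence for every $c\in C_{v_1^+}\cap M$ there is $\epsilon'\in\F_2$ such that $c+\epsilon'f'$ lies in the span of the edges of this path. As $\epsilon'f'\in C_{v_p}$, Lemma~\ref{paths}(ii) gives $c\in\{0,f+e_1\}$. So $v_1^+$ is a leaf.

Thus $H$ consists of $Z$ with one leaf attached to each vertex. It has only one cycle, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Suppose that $s_0u_0s_1u_1\cdots s_{\ell-1}u_{\ell-1}s_0$ is a cycle in $\Lambda_W$, where $2\leq\ell\leq k$. Let $M\subseteq W$ be the span of the tensors
\[
s_0\otimes u_0,\quad s_1\otimes u_0,\quad s_1\otimes u_1,\quad\dots,\quad s_{\ell-1}\otimes u_{\ell-1},\quad s_0\otimes u_{\ell-1}.
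\]
Then $\dim M\leq2k$ and $M$ contains no bad subspace. The listed tensors are the edges of a closed walk in $\Gamma(M)$. Any two cyclically consecutive ones are distinct, because they agree in one factor and differ in the other. So the walk never backtracks, and its edges form a connected graph of minimum degree at least two. By Lemma~\ref{unicyclic}, this graph is a cycle $Z$, which is the only cycle in its component. In particular $Z$ is induced, and its edges form a basis of $M$ by Lemma~\ref{cycles}.

The walk goes around $Z$ in one direction, say $j$ times, where $1\leq j\leq k$. Let $\lambda$ be the multiplier of this traversal. By the uniqueness in \eqref{lift}, each round multiplies the representative of $[s_0]$ by $\lambda$. Hence $\lambda^js_0=s_0$. So $Z$ is periodic and $M$ is bad of type (B), a contradiction.
\end{proof}

\subsection{Counting Bad Subspaces}
The graph $\Gamma(U)$ has about $q^{\rho+1}$ paths with $\rho$ edges. The next lemma shows that each of the three types of badness saves a factor of $q^2$ over this count.

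\begin{lemma}\label{count}
For $1\leq\rho\leq2k$, the number of bad subspaces of dimension $\rho$ is $O(q^{\rho-1})$.
\end{lemma}

\begin{proof}
Recall that $\Gamma(U)$ is a simple graph with $2(q+1)$ vertices, each of degree $q-1$. We treat the three types in turn.

\medskip
\noindent\textbf{Type (A).}
There are $O(q^{\rho-1})$ choices for the path $v_2\cdots v_\rho$, and then $O(1)$ choices for $m=c+c'\in\spn{e_2,\dots,e_{\rho-1}}$. Since $c\notin C_{v_\rho}$, we have $c\neq0$ and $m\notin C_{v_\rho}$. So $c$ is a rank-one element of $m+C_{v_\rho}$, and by Lemma~\ref{coset} there are at most two choices for it. Now $c'=m+c$ is determined. So is $v_1$, which is the end of $c$ on the side opposite to $v_2$, and so is $e_1=v_1v_2$. These data determine $M$.

\medskip
\noindent\textbf{Type (B).}
Here $\rho=2\ell$, and it is enough to count periodic cycles of length $2\ell$. Fix a representative of each left vertex and use the notation of \eqref{lift}. There are $q+1$ choices for $s_0$ and at most $k^2$ choices for the multiplier $\lambda$. Each of the $2\ell-2$ elements $u_0,s_1,\dots,u_{\ell-2},s_{\ell-1}$ can be chosen in at most $q$ ways, since its product with the preceding element lies in $K$. The last element satisfies
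\[
s_{\ell-1}u_{\ell-1}\in K\qquad\text{and}\qquad\lambda s_0u_{\ell-1}\in K .
\]
As $[s_{\ell-1}]\neq[s_0]$, we have $s_{\ell-1}\neq\lambda s_0$, and Lemma~\ref{parabola}(c) leaves at most four choices for $u_{\ell-1}$. The total is $O(q^{2\ell-1})$.

\medskip
\noindent\textbf{Type (C).}
We count connected bases $m_1,\dots,m_\rho$. There are $O(q^2)$ choices for $m_1$. Suppose that $m_1,\dots,m_{i-1}$ are given, and let $M'$ be their span. Then $|M'|=O(1)$, so $\Gamma(M')$ has $O(1)$ non-isolated vertices. The next element $m_i$ lies in $C_v$ for one of the $O(1)$ vertices $v$ of $H_{i-1}$, so it has $O(q)$ choices.

We claim that only $O(1)$ of these choices make $i$ exceptional. Fix $v$, and discard every $m_i\in C_v$ for which one of the following holds.
\begin{enumerate}[(1)]
\item For some $m'\in M'\setminus C_v$, the tensor $m_i+m'$ has rank one.
\item For some $m'\in M'$, the tensor $m_i+m'$ is an edge of $\Gamma(U)$ joining $v$ to a non-isolated vertex of $\Gamma(M')$.
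\end{enumerate}
Condition (1) discards $O(1)$ elements by Lemma~\ref{coset}. Condition (2) discards $O(1)$ elements because $\Gamma(U)$ is simple. Consider any remaining $m_i$. The edges of $\Gamma(M'+\spn{m_i})$ that are not in $\Gamma(M')$ are the rank-one elements of $m_i+M'$. Since (1) fails, they are all incident with $v$. Since (2) fails, their other ends are isolated in $\Gamma(M')$, and these ends are distinct. So $H_i$ is obtained from $H_{i-1}$ by attaching leaves at $v$, and $i$ is not exceptional. This proves the claim.

There are $O(1)$ ways to choose two exceptional indices. Hence the number of connected bases with at least two exceptional indices is $O(q^2\cdot q^{\rho-3})=O(q^{\rho-1})$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{count}, there is a constant $B=B(k)\geq1$ such that, for each $1\leq\rho\leq2k$, there are at most $Bq^{\rho-1}$ bad subspaces of dimension $\rho$. Choose a power of two $D=2^h$ with
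\[
3Bq^{1-\frac1{2k}}\leq D<6Bq^{1-\frac1{2k}} .
\]
Let $\varphi\colon U\to\F_2^h$ be a uniformly random $\F_2$-linear map, and let $W=\ker\varphi$. A fixed subspace of $U$ of dimension $\rho$ is contained in $W$ with probability $D^{-\rho}$. So the expected number of bad subspaces contained in $W$ is at most
\[
\sum_{\rho=1}^{2k}Bq^{\rho-1}D^{-\rho}
\leq\sum_{\rho=1}^{2k}3^{-\rho}\,q^{\frac{\rho}{2k}-1}<1 .
\]
Fix $\varphi$ for which $W$ contains no bad subspace. By Proposition~\ref{key} and Lemma~\ref{links}, no link of $G_W$ contains a cycle of length at most $2k$.

The index of $W$ in $T$ is at most $qD$. Hence $G_W$ is a $q^2$-regular graph whose number $N$ of vertices satisfies
\[
N\leq2q^2\cdot qD\leq12Bq^{4-\frac1{2k}} .
\]
Given a large $n$, let $q$ be the largest power of two with $12Bq^{4-\frac1{2k}}\leq n$. Then $q^2=\Omega(n^{4k/(8k-1)})$. Take $\lfloor n/N\rfloor$ disjoint copies of $G_W$, and add isolated vertices to reach $n$ vertices. At least half of the vertices have degree $q^2$, so the number of edges is at least
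\[
\frac{nq^2}{4}=\Omega\bigl(n^{1+\frac{4k}{8k-1}}\bigr)=\Omega\bigl(n^{\frac32+\frac1{16k-2}}\bigr).
\]
This graph has the required links, and so it contains no $E^+_{k,2}$. For $k=3$ the exponent is $3/2+1/46=35/23$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dichotomy}]
If $H$ contains $C_{2k}$, then $H^+$ contains $E^+_{k,2}$, and Theorem~\ref{main} applies.

Let $H$ be a forest with $p$ vertices. We include the standard argument. Since $H^+$ contains $C_4$, we have $\ex(n,H^+)=\Omega(n^{3/2})$. For the upper bound it is enough to consider a bipartite $H^+$-free graph $G$ on $n$ vertices. A link with $m$ vertices has at most $pm$ edges. Otherwise it would have a subgraph of minimum degree greater than $p$, into which $H$ embeds greedily with its bipartition respected.

Write $d(v,w)$ for the number of common neighbors of $v$ and $w$. Summed over all edges of $G$, the links have $2\sum d(v,w)$ vertices and $2\sum\binom{d(v,w)}2$ edges, where the sums run over unordered pairs of distinct vertices. Thus $\sum\binom{d(v,w)}2\leq p\sum d(v,w)$, and convexity gives $\sum d(v,w)=O(n^2)$. Since $\sum d(v,w)=\sum_x\binom{\deg x}2$, a second use of convexity gives $e(G)=O(n^{3/2})$.
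\end{proof}

\section{Generalized Cubes with Few Paths}
The upper bound in Theorem~\ref{seven} is the case $k=3$ of \eqref{upper}. For the lower bounds we place the parabola in a larger field. No randomness is needed.

Let $r\in\{3,4\}$, let $L=\F_{q^r}$, and choose $\omega$ with $L=\F_q(\omega)$. As before,
\[
K=\{z(z+\omega):\ z\in\F_q\}
\]
is a subspace of $L$ with $q$ elements. Define
\[
\beta\colon L\times L\to L/K,\qquad\beta(s,u)=su+K .
\]
Then $s$ and $u$ are adjacent in $\Lambda_\beta$ if and only if $su\in K$.

\begin{prop}\label{few_paths}
Any two vertices of $\Lambda_\beta$ are joined by at most six paths of length three if $r=3$, and by at most two such paths if $r=4$.
\end{prop}

\begin{proof}
Fix a left vertex $s$ and a right vertex $u$, and put $c=su$. Write $c=g(\omega)$, where $g\in\F_q[X]$ has degree less than $r$. Given a path $s,u',s',u$, define $z_1,z_2,z_3\in\F_q^*$ by
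\[
su'=z_1(z_1+\omega),\qquad s'u'=z_2(z_2+\omega),\qquad s'u=z_3(z_3+\omega).
\]
The pair $(z_1,z_3)$ determines the path. Since $s\neq s'$ and $u\neq u'$, we have $z_2\notin\{z_1,z_3\}$. Moreover,
\begin{equation}\label{three_path}
z_1z_3(\omega+z_1)(\omega+z_3)=z_2\,c\,(\omega+z_2).
\end{equation}
The elements $1,\omega,\omega^2$ are linearly independent over $\F_q$. So once $z_2$ is known, \eqref{three_path} determines $z_1z_3$ and $z_1+z_3$. Each value of $z_2$ therefore accounts for at most two paths.

Suppose that $\deg g\leq r-2$. Then both sides of \eqref{three_path} are polynomials in $\omega$ of degree less than $r$, so
\[
z_1z_3(X+z_1)(X+z_3)=z_2\,g(X)(X+z_2)
\]
in $\F_q[X]$. Substituting $X=z_2$ gives $z_2\in\{z_1,z_3\}$. Hence there are no paths in this case.

We may thus assume that $\deg g=r-1$. For $z\in\F_q$, write
\[
c(\omega+z)=\sum_{i=0}^{r-1}A_i(z)\,\omega^i ,
\]
where each $A_i\in\F_q[X]$ has degree at most one. The coefficient of $X$ in $A_{r-1}$ is the leading coefficient of $g$, so $A_{r-1}$ has degree exactly one.

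If $r=4$, comparing the coefficients of $\omega^3$ in \eqref{three_path} gives $A_3(z_2)=0$. This leaves at most one value of $z_2$. If $r=3$, comparing the coefficients of $\omega^2$ and of $1$ gives
\[
z_1z_3=z_2A_2(z_2),\qquad(z_1z_3)^2=z_2A_0(z_2).
\]
So $z_2$ is a root of $XA_2(X)^2+A_0(X)$. This polynomial has degree exactly three, which leaves at most three values of $z_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{seven}]
By Lemma~\ref{links}, the graph $G_\beta$ has $2q^{2r-1}$ vertices and $q^{3r-1}$ edges, and all its links are isomorphic to $\Lambda_\beta$. By Proposition~\ref{few_paths}, it contains no $E^+_{3,7}$ when $r=3$, and no $E^+_{3,3}$ when $r=4$. Given a large $n$, take the largest power of two $q$ with $2q^{2r-1}\leq n$ and add isolated vertices. This gives
\[
\ex(n,E^+_{3,7})=\Omega(n^{8/5})\qquad\text{and}\qquad\ex(n,E^+_{3,3})=\Omega(n^{11/7}).
\]
Since $E^+_{3,t}\subseteq E^+_{3,t+1}$, the theorem follows from these bounds and \eqref{upper}.
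\end{proof}

\section{Final Remark}
Both constructions depend on the edge $xy$. If two vertices on opposite sides of $G_W$ are not adjacent, then the graph between their neighborhoods is given by the condition $s\otimes u\in\delta+W$ for some nonzero coset $\delta+W$. To exclude $Q_8$ one would have to remove the hexagons for all these cosets at once. The number of cosets is of larger order than the size of the group $\F_q^*$, and our first moment argument does not cover this loss.

\begin{question}
Is there an $\varepsilon>0$ such that $\ex(n,Q_8)=\Omega(n^{3/2+\varepsilon})$? Does $\ex(n,E^+_{3,t})=\Theta(n^{8/5})$ hold for some $2\leq t\leq6$?
\end{question}

We close with an observation on the Feedback-Exponent Conjecture of~\cite{LY}. It asserts that, for each $k_0$, some rational number in $[1,2]$ is not the Tur\'an exponent of any bipartite graph that can be made acyclic by deleting at most $k_0$ vertices. This follows from a known theorem. Such a graph is $(k_0+1)$-degenerate, and Alon, Krivelevich and Sudakov~\cite{AKS} proved that $\ex(n,H)=O(n^{2-1/(4d)})$ for every $d$-degenerate bipartite graph $H$. So no rational number strictly between $2-1/(4k_0+4)$ and $2$ is the Tur\'an exponent of such a graph.

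\end{document}
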